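\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\R{{\mathbb R}}
\def\cplx{{\mathbb C}}
\def\eps{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the incidence bound for \\ restricted sets of lines in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a set of $n$ lines in $\R^3$ whose Pl\"ucker images lie in a variety $T$ of
constant degree. We reprove and strengthen the bounds of Sharir and Solomon for such sets.

\medskip
\noindent{\bf (1)}
If $T$ is three-dimensional, then $L$ has
$O(m^{3/5}n^{3/5}+m^{1/3}n^{2/3}s^{1/3}+m+n)$ incidences with any $m$ points, at most $s$ of
which lie in any plane. This is the main result. It removes the term
$m^{11/15}n^{2/5}s^{1/3}$ from the known bound, and it also holds in $\cplx^3$.
The proof uses one interpolating polynomial, a Wronskian, and the Szemer\'edi--Trotter theorem.
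It needs no polynomial partitioning, no duality, and no theory of ruled surfaces.

\medskip
\noindent{\bf (2)}
If $T$ is an irreducible surface other than a 2-flat, we obtain the incidence bound $O(m+n)$
in a few lines. We also bound the number of rich points with no $\eps$ in the exponent, and
with a necessary correction for very rich points.
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{The setup: Lines that satisfy an algebraic condition.}
The lines of 3-space correspond, through their Pl\"ucker coordinates, to the points of the
four-dimensional Klein quadric $Q$. We identify a line with its point on $Q$.
Given a set $P$ of $m$ points and a set $L$ of $n$ lines, let $I(P,L)$ be the number of pairs
$(p,\ell)\in P\times L$ with $p\in\ell$. A point is \emph{$r$-rich} if at least $r$ lines of $L$
pass through it, and $P_{\ge r}(L)$ is the set of such points. We are interested in these
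quantities when $L$ lies in a proper subvariety $T\subset Q$ of constant degree.

\paragraph{Background: The planar case.}
The following classical bound is the only incidence theorem used in the proof of our main result.

\begin{theorem}[Szemer\'edi and Trotter~\cite{ST}] \label{th:ST}
There is an absolute constant $C$ such that $m$ points and $n$ lines in $\R^2$ have at most
$C(m^{2/3}n^{2/3}+m+n)$ incidences.
\end{theorem}

The same statement holds in $\cplx^2$, by T\'oth~\cite{Toth} and Zahl~\cite{Zahl}.
We need that version only for complex points and lines.

\paragraph{Restricted sets of lines in three dimensions.}
For unrestricted lines, the Guth--Katz bound~\cite{GK} has the leading term $m^{1/2}n^{3/4}$.
For a three-dimensional family, Sharir and Solomon obtained the following.

\begin{theorem}[Sharir and Solomon~{\cite[Theorem 5.1]{SS}}] \label{th:SS}
Let $P$ be a set of $m$ points in $\R^3$, at most $s$ of them in any plane. Let $L$ be a set of
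$n$ lines in an irreducible nonlinear three-dimensional variety $T\subset Q$ of constant degree. Then
\[
I(P,L)=O\left(m^{3/5}n^{3/5}+(m^{11/15}n^{2/5}+m^{1/3}n^{2/3})s^{1/3}+m+n\right).
\]
In particular, $I(P,L)=O(m^{3/5}n^{3/5}+m+n)$ when $s=O(\min\{n^{3/5}/m^{2/5},m^{1/2}\})$.
\end{theorem}

Their proof turns the points into curves in $T$ and applies a Guth--Katz bound for curves,
which rests on the work of Guth and Zahl~\cite{GZ}. This requires identifying the surfaces in
$T$ that are infinitely ruled by those curves. The resulting estimate is then used in the cells
of a polynomial partition of $\R^3$, and a further incidence theorem, for lines on algebraic
surfaces, handles the zero set. Sharir, Solomon and Zlydenko~\cite{SSZ} use the same scheme for
other families of curves.

\paragraph{Interpolation with a slope variable.}
Lewko~\cite{Lew} recently proved a Szemer\'edi--Trotter theorem in arbitrary fields; see also
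the independent work of Miao and Xie~\cite{MX}. He interpolates the lines by a polynomial in the
point \emph{and the slope}, with separate degree bounds, and observes that it vanishes to high
order at rich points. We take this construction from him.

The work closest in method to ours is that of Pham, Shen, Tran and Xue~\cite{PSTX}. They carry
Lewko's construction to arbitrary lines in 3-space, with two slope variables, and prove a bound
of Guth--Katz type, with leading term $m^{1/2}n^{3/4}$. Their long argument already combines
polynomials of minimal degree, Wronskians, and local expansions of the curve of directions at a
point. The minimal-degree device goes back to the joints problem~\cite{KSS,Qui}. Our
Lemma~\ref{le:wr} is a standard Wronskian count, as used for example by Guruswami and
Kopparty~\cite{GuKo}.

\paragraph{Our results.}
Section~\ref{sec:3d} gives a short proof of Theorem~\ref{th:SS} in a stronger form. The term
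$m^{11/15}n^{2/5}s^{1/3}$ disappears, $T$ may be reducible or linear, and the points and lines
may be complex. The new observation is that, for lines in $T$, interpolation with a single slope
variable forces an exact identity along every line. This identity, applied to just one suitable
line, exhibits a plane that contains a whole connected component of the incidence graph.
There are thus no cells, no exceptional lines to count, and no induction on $m$ or $n$.

Section~\ref{sec:2d} is independent of Section~\ref{sec:3d}. It treats the two companion theorems
of~\cite{SS}, on two-dimensional families. No result of~\cite{SS} is used in either section.

\section{Incidences with a three-dimensional family of lines} \label{sec:3d}

\begin{theorem} \label{th:main}
Let $P$ be a set of $m$ points in $\R^3$ or $\cplx^3$, at most $s$ of them in any plane.
Let $L$ be a set of $n$ lines that lie in a proper subvariety $T$ of $Q$. Then
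\[
I(P,L)=O\left(m^{3/5}n^{3/5}+m^{1/3}n^{2/3}s^{1/3}+m+n\right),
\]
where the implied constant depends only on $\deg T$.
\end{theorem}

This contains both assertions of Theorem~\ref{th:SS}. Indeed, if $s=O(m^{1/2})$, the second term
is $O(m^{1/2}n^{2/3})$, and
$m^{1/2}n^{2/3}=(m^{3/5}n^{3/5})^{5/6}n^{1/6}\le m^{3/5}n^{3/5}+n$.

\medskip
\noindent{\bf Proof.}
The plan is as follows. We pass to a configuration with at least $r$ lines through each point and
at least $k$ points on each line. Unless $n=\Omega(r^3k^2)$, the lines can be interpolated by a
polynomial of degree much smaller than $rk$. Along any one line, this polynomial satisfies about
$rk$ vanishing conditions, which is too many for its degree unless they come from an identity.
The identity yields a plane, which must contain $\Omega(rk^2)$ points.

We work over $\cplx$, in coordinates in which no line of $L$ is parallel to the $yz$-plane.
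We write $(a,b,c,d)$ for the line
\[
y=ax+b,\qquad z=cx+d,
\]
and call $(a,c)$ its \emph{slopes}. Up to order and signs, its Pl\"ucker coordinates are
$1$, $a$, $b$, $c$, $d$, $ad-bc$. The variety $T$ is the common zero set of forms of degree at
most $\deg T$, and one of them does not vanish on all of $Q$. So some nonzero polynomial
$\Phi(a,b,c,d)$, of degree at most $E:=2\deg T$, vanishes on $L$.
All constants below depend only on $E$.

\paragraph{A graph with large degrees.}
Differentiating $\Phi$ one variable at a time, according to a monomial of top degree, gives a
sequence $\Phi=\Phi_0,\Phi_1,\ldots$ that ends with a nonzero constant. Each $\ell\in L$
satisfies $\Phi_i(\ell)=0\ne\Phi_{i+1}(\ell)$ for some $i<E$. We treat each $i$ separately and
rename $\Phi_i$ as $\Phi$. After interchanging $y$ and $z$ if necessary, we may then assume that
\[
\Phi(\ell)=0\quad\text{and}\quad(\Phi_c(\ell),\Phi_d(\ell))\ne(0,0)\qquad\text{for all }\ell\in L.
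\]

Let $p=(\tau,\eta,\zeta)$ be a point. The slopes of the lines of $L$ through $p$ are zeros of
\[
\Psi_p(a,c):=\Phi(a,\eta-\tau a,c,\zeta-\tau c).
\]
At the slopes of such a line $\ell$ we have $\partial_c\Psi_p=\Phi_c(\ell)-\tau\Phi_d(\ell)$.
We discard the incidences at which this number is zero; there is at most one on each line.
For each remaining incidence $(p,\ell)$, the polynomial $\Psi_p$ is nonzero, and exactly one of its
irreducible factors $g$ (up to scalars) vanishes at the slopes of $\ell$. We call the pair $(p,g)$
a \emph{cone} with apex $p$, and join it to $\ell$ by an edge.

This gives a bipartite graph with at most $Em$ cones, $n$ lines, and $J\ge I(P,L)-n$ edges. Put
\[
r=\frac{J}{2Em},\qquad k=\frac{J}{2n}.
\]
We may assume that $r$ and $k$ exceed a sufficiently large constant, as otherwise $J=O(m+n)$.
Repeatedly delete cones of degree less than $r$ and lines of degree less than $k$. This removes
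fewer than $rEm+kn=J$ edges. It leaves a nonempty graph $G$ in which all cones have degree at least
$r$ and all lines have degree at least $k$. We will show that
\begin{equation} \label{eq:goal}
n=\Omega(r^3k^2)\qquad\text{or}\qquad s=\Omega(rk^2).
\end{equation}
These alternatives read $J^5=O(m^3n^3)$ and $J^3=O(mn^2s)$, so they imply the theorem.

\paragraph{The interpolating polynomial.}
Put $\rho=\lfloor r/(2E)\rfloor$ and $D=\lfloor\kappa k\rho\rfloor$, where $\kappa>0$ is a small
constant, fixed in the proof of Lemma~\ref{le:id}. If $n>\rho D^2/6$, the first alternative in
(\ref{eq:goal}) holds. Assume then that $n\le\rho D^2/6$.

Consider the polynomials $F(x,y,z,a)$ of degree at most $D$ in $(x,y,z)$ and at most $\rho$ in $a$.
We say that $F$ \emph{vanishes along} the line $(a_0,b_0,c_0,d_0)$ if
\[
F(x,a_0x+b_0,c_0x+d_0,a_0)=0\quad\text{for all }x.
\]
This amounts to $D+1$ linear conditions, whereas $F$ has $(\rho+1)\binom{D+3}{3}>n(D+1)$
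coefficients. Hence some nonzero $F$ vanishes along every line of $G$. We choose one of minimal
total degree. Its derivatives obey the same degree bounds, so:
\begin{equation} \label{eq:min}
\text{a first partial derivative of $F$ that vanishes along every line of $G$ is zero.}
\end{equation}

\paragraph{An identity along each line.}
We need one fact about polynomials in two variables.

\begin{lemma} \label{le:wr}
Let $H(x,t)$ be a nonzero polynomial of degree at most $D$ in $x$ and at most $e$ in $t$, and let
$k,\rho>e$. If $(x-\tau)^\rho$ divides $H(x,\tau)$ for at least $k$ distinct numbers $\tau$, then
$(k-e)(\rho-e)\le(e+1)D$.
\end{lemma}

\noindent{\bf Proof.}
Write $H=\sum_{i=0}^e h_i(x)t^i$, and let $W(x)$ be the Wronskian of a basis of the span of
$h_0,\ldots,h_e$. It is a nonzero polynomial of degree at most $(e+1)D$, and a change of basis
multiplies it by a nonzero constant. For all but at most $e$ of the given numbers $\tau$, the
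polynomial $H(x,\tau)$ is nonzero, so it can be taken as an element of the basis. Its derivatives of
order at most $e$ are divisible by $(x-\tau)^{\rho-e}$, and therefore so is $W$. Thus $W$ has at
least $(k-e)(\rho-e)$ roots, counted with multiplicity.
$\Box$

\medskip
Fix a line $\ell=(a_0,b_0,c_0,d_0)$ of $G$. We make it the $x$-axis, by using $y-a_0x-b_0$,
$z-c_0x-d_0$ and $a-a_0$ as the new $y$, $z$ and $a$. This translates the coordinates $(a,b,c,d)$,
and affects neither the degree bounds nor the operators $\partial_y$, $\partial_z$, $\partial_a$.

The lines through the point $(t,0,0)$ of $\ell$ are now $(a,-ta,c,-tc)$. The coefficient of $c$ in
$\Phi(a,-ta,c,-tc)$ is the nonzero polynomial $\delta(t)=\Phi_c(\ell)-t\Phi_d(\ell)$. So there is a
unique formal power series
\begin{equation} \label{eq:phi}
\varphi(t,a)=\sum_{j\ge1}\varphi_j(t)a^j\qquad\text{with}\qquad\Phi(a,-ta,\varphi,-t\varphi)=0.
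\end{equation}
Indeed, comparing coefficients of $a^j$ expresses $\delta\varphi_j$ as a polynomial in
$t,\varphi_1,\ldots,\varphi_{j-1}$, of degree bounded in terms of $E$. In particular, every
$\varphi_j$ lies in $\cplx[t,1/\delta]$, and $\varphi_1,\ldots,\varphi_E$ are polynomials of
constant degree divided by constant powers of $\delta$.

\begin{lemma} \label{le:id}
Identically in $x$ and $t$, we have
\[
F\bigl(x,\,(x-t)a,\,(x-t)\varphi(t,a),\,a\bigr)\equiv0\pmod{a^{E+1}}.
\]
\end{lemma}

\noindent{\bf Proof.}
Fix $j\le E$, and let $H_j(x,t)$ be the coefficient of $a^j$ on the left. Only the monomials of $F$
of degree at most $j$ in $(y,z)$ contribute to it. Hence there are constants $N$ and $e$, depending
only on $E$, such that $\delta(t)^NH_j(x,t)$ is a polynomial of degree at most $D$ in $x$ and at
most $e$ in $t$.

Let $(p,g)$ be a cone adjacent to $\ell$, with $p=(\tau,0,0)$; note that $\delta(\tau)\ne0$. Expand
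\[
F\bigl(x,(x-\tau)a,(x-\tau)c,a\bigr)=\sum_{i\ge0}f_i(a,c)\,(x-\tau)^i .
\]
A monomial of $F$ contributes to $f_i$ only if its degree in $(y,z)$ is at most $i$, so
$\deg f_i\le\rho+i$. The cone is adjacent to at least $r$ lines, and $F$ vanishes along each of them.
Their slopes are thus at least $r$ distinct common zeros of $g$ and $f_i$. For $i<\rho$ we have
$\deg g\cdot\deg f_i<2E\rho\le r$, so B\'ezout's theorem shows that $g$ divides $f_i$.

The series $c=\varphi(\tau,a)$ is a root of $\Psi_p$. It is therefore a root of $g$, because the
other factors of $\Psi_p$ do not vanish at the origin. Hence $f_i(a,\varphi(\tau,a))=0$ for
$i<\rho$, and so $(x-\tau)^\rho$ divides $H_j(x,\tau)$.

The cones adjacent to $\ell$ have distinct apices, so this holds for at least $k$ values of $\tau$.
Take $\kappa=1/(5(e+1))$. As $k$ and $\rho$ are large, we have
$(k-e)(\rho-e)\ge k\rho/4>(e+1)D$. By Lemma~\ref{le:wr}, $\delta^NH_j$ is the zero polynomial.
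$\Box$

\paragraph{Finding a plane.}
The coefficient of $a$ in Lemma~\ref{le:id} gives
\begin{equation} \label{eq:first}
F_a+(x-t)\bigl(F_y+\varphi_1(t)F_z\bigr)=0,
\end{equation}
with the derivatives evaluated at $(x,0,0,0)$. We may substitute $t=x$ in identities of this kind,
since their denominators involve only $t$. Doing so shows that $F_a$ vanishes along $\ell$.
But $\ell$ was an arbitrary line of $G$, so $F_a=0$ by (\ref{eq:min}).

Thus $F$ is a nonconstant polynomial in $x,y,z$ alone. By (\ref{eq:min}) again, there is a line of
$G$ on which the gradient of $F$ is not identically zero. From now on we let $\ell$ be this line,
placed on the $x$-axis as above. On $\ell$ we have $F_x=0$, and $F_y=-\varphi_1(t)F_z$ by
(\ref{eq:first}). It follows that $F_z(x,0,0)$ is not the zero polynomial. It also follows that
$\varphi_1(t)$ does not depend on $t$; call its value $\lambda$.

We claim that $\varphi_2=\cdots=\varphi_E=0$. Let $2\le j\le E$, and suppose that
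$\varphi\equiv\lambda a+\varphi_ja^j \pmod{a^{j+1}}$. Write $F(x,y,\lambda y)=\sum_iu_i(x)y^i$.
By Taylor's formula in $z$, the coefficient of $a^j$ in Lemma~\ref{le:id} is
\[
u_j(x)(x-t)^j+F_z(x,0,0)\,(x-t)\,\varphi_j(t)=0 .
\]
Dividing by $x-t$ and then setting $t=x$, we get $\varphi_j=0$. The claim follows.

By (\ref{eq:phi}), the polynomial $\Phi(a,-ta,\lambda a,-t\lambda a)$ is now divisible by $a^{E+1}$.
Its degree in $a$ is at most $E$, so it is zero. That is, $\Phi(a,b,\lambda a,\lambda b)=0$ for all
$a$ and $b$. Let $\Pi$ be the plane $z=\lambda y$, which contains $\ell$. We have shown that
$c-\lambda a$ divides $\Psi_p$ for every point $p\in\Pi$.

Suppose that a line $\ell'\subset\Pi$ of $G$ is adjacent to a cone $(p,g)$. The factor $c-\lambda a$
of $\Psi_p$ vanishes at the slopes of $\ell'$, so it is $g$. Hence all the lines adjacent to $(p,g)$
lie in $\Pi$. Consequently, the entire connected component of $\ell$ in $G$ lies in $\Pi$, and its
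cones have distinct apices.

\paragraph{Counting within the plane.}
Let this component have $m'\le s$ cones, $n'$ lines and $J'$ edges, so that $J'\ge rm'$ and
$J'\ge kn'$. We may assume that $r,k\ge4C$, and then $C(m'+n')\le J'/2$. Theorem~\ref{th:ST} gives
$J'\le2C(m'n')^{2/3}$, whence
\[
(rm')(kn')^2\le(J')^3\le8C^3(m'n')^2 .
\]
Thus $s\ge m'\ge rk^2/(8C^3)$. This is the second alternative in (\ref{eq:goal}), and the theorem
is proved.
$\Box$

\medskip
\noindent{\bf Remark.}
The bound $s$ is needed only for planes all of whose lines belong to $T$. To see this, note that
the lines of $\Pi$ form a 2-flat in $Q$. The component found above gives at least $k$ lines in this
2-flat, each containing at least $r$ points of $T$. When $r,k>\deg T$, the 2-flat must lie in $T$.
For example, a smooth hyperplane section of $Q$ contains no 2-flat, so for its lines
$I(P,L)=O(m^{3/5}n^{3/5}+m+n)$, with no assumption on $P$.

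\section{Incidences and rich points for a two-dimensional family of lines} \label{sec:2d}

\begin{theorem} \label{th:2d}
Let $L$ be a set of $n$ lines in $\R^3$ that lie in an irreducible surface $T\subset Q$ of constant
degree $\Delta$, other than a 2-flat.

\medskip\noindent
(a) For any set $P$ of $m$ points, $I(P,L)\le(\Delta+2)m+\Delta n$.

\medskip\noindent
(b) Suppose that no plane contains more than $K=O(1)$ lines of $L$. Then
$|P_{\ge r}(L)|=O(n^{4/3}/r^2+n/r)$ for all $r\ge3$. Moreover, $|P_{\ge2}(L)|=O(n^{4/3}+nq)$,
where $q$ is the largest number of lines of $L$ on a smooth quadric.
\end{theorem}

Part (a) is \cite[Theorem 4.1]{SS}. Part (b) corresponds to \cite[Theorem 2.1]{SS}, whose
non-degeneracy assumption implies our assumption on planes. That theorem states the bounds
$O(n^{4/3+\eps}/r^2)$ for $r\ge3$, and $O(n^{4/3+\eps})$ for $r=2$ and $q\le n^{1/3}$.
Part (b) gives both without the $\eps$, the first in the range $r\le n^{1/3}$.

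For large $r$ the term $n/r$ cannot be omitted. Let $T$ be the surface of chords of a twisted cubic,
which has at most three lines in any plane. Let $L$ consist of the $n=\binom N2$ chords spanned by $N$
points of the cubic. These $N$ points are $r$-rich for $r=N-1$, while
$n^{4/3+\eps}/r^2=O(N^{2/3+2\eps})$.

For part (b) we use the following form of the Szemer\'edi--Trotter bound.

\begin{theorem}[Fox, Pach, Sheffer, Suk and Zahl~{\cite[Theorem 1.1]{FPSSZ}}] \label{th:zar}
Let a bipartite graph on two sets of at most $n$ points in $\R^2$ be defined by a semi-algebraic
relation of constant complexity. If it contains no $K_{k,k}$, for some constant $k$, then it has
$O(n^{4/3})$ edges.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{th:2d}.}
We work in complex projective space. The lines through a point $p$ form a 2-flat $S_p$, the lines
that meet a line $\ell$ form a hyperplane section $S_\ell$ of $Q$, and each ruling of a smooth quadric
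is a conic, cut out on $Q$ by a 2-flat. By B\'ezout's theorem, the intersection of $T$ with any flat
has at most $\Delta$ irreducible components.

As in~\cite{SS}, we first note that at most two lines $\ell$ satisfy $T\subset S_\ell$. Indeed, two
coplanar such lines would confine $T$ to a union of two 2-flats, and three pairwise skew ones would
confine it to a conic. We remove these lines from $L$, losing at most $2m$ incidences and $2n$ rich
points. For every other line $\ell$, the set $S_\ell\cap T$ is a curve with at most $\Delta$ components.

\paragraph{Incidences.}
Call a point $p$ \emph{ordinary} if $S_p\cap T$ is finite. An ordinary point lies on at most $\Delta$
lines of $L$. If $p\in\ell$ is not ordinary, then $S_p$ contains a component of $S_\ell\cap T$.
Different points give different components, as $S_p\cap S_{p'}$ is a single point. So each line of $L$
has at most $\Delta$ points that are not ordinary, and (a) follows.

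By (a), $|P_{\ge r}(L)|=O(n/r)$ for $r\ge2(\Delta+2)$. It remains to bound the numbers of ordinary
$2$-rich and $3$-rich points.

\paragraph{$2$-rich points.}
Call a smooth quadric \emph{special} if both of its rulings lie in $T$. A line $\ell$ with
$T\not\subset S_\ell$ lies on at most $\Delta$ special quadrics, because the ruling opposite to $\ell$
is a component of $S_\ell\cap T$. Let $\Gamma$ be the graph on $L$ that joins two distinct lines when
they meet at an ordinary point and lie on no common special quadric.

Suppose that $\Gamma$ contains $K_{k,k}$, with $k>K+2\Delta$. If two lines on one side met, each line on
the other side would lie in their plane or pass through their common point. In the latter case that
point is ordinary, so we would have $k\le K+\Delta$. Hence the lines on each side are pairwise skew, and
the two sides lie in the two rulings of a smooth quadric. Each ruling has more than $2\Delta$ points on
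$T$, and so lies in $T$. The quadric is then special, a contradiction.

By quantifier elimination, adjacency in $\Gamma$ is semi-algebraic of constant complexity. The real part
of $T$ splits into $O(1)$ semi-algebraic pieces, each mapped injectively into $\R^2$ by a semi-algebraic
map of constant complexity. Applying Theorem~\ref{th:zar} to each pair of pieces shows that $\Gamma$ has
$O(n^{4/3})$ edges. At most $\Delta nq$ pairs of lines lie on a common special quadric, so the bound on
$|P_{\ge2}(L)|$ follows.

\paragraph{$3$-rich points.}
Let $B\subset T$ be the set of lines that lie on two special quadrics.

\begin{lemma} \label{le:B}
The Zariski closure $\overline B$ has dimension at most one.
\end{lemma}

\noindent{\bf Proof.}
Identify each ruling of a special quadric with the 2-flat that it spans. These rulings form a
constructible subset of a Grassmannian. Its dimension is at most one, because all but two points of $T$
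lie on only finitely many rulings. Its closure consists of finitely many points and irreducible
projective curves; we call the curves \emph{families}. As $T$ is irreducible, the rulings of any one
family cover a dense open subset of $T$.

Suppose that $B$ is dense in $T$. For $\ell\in B$, let $R_1\ne R_2$ be the rulings through $\ell$ of two
special quadrics, and let $R_3$ be the other ruling of the first quadric. Then $R_3$ is disjoint from
$R_1$ and $R_2$: its lines meet $\ell$ in one point, while their lines are equal or skew to $\ell$.
There are families $C_1,C_2,C_3$, not necessarily distinct, such that $R_i\in C_i$, for $i=1,2,3$, for a
dense set of lines $\ell$. Apart from a curve, each such $\ell$ also lies on some ruling from $C_3$,
which must differ from $R_1$ or from $R_2$.

So, for some $i\in\{1,2\}$, the points in which a ruling from $C_i$ meets a different ruling from $C_3$
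are dense in $T$. Distinct conics share finitely many points. Hence the pairs in $C_i\times C_3$ whose
2-flats have a common point on $T$ form a two-dimensional set. This set is closed, so it is all of
$C_i\times C_3$. This contradicts $R_i\cap R_3=\emptyset$.
$\Box$

\medskip
The set $B$ is defined by a formula of constant complexity, so $\overline B$ has constant degree. Call a
special quadric \emph{heavy} if one of its rulings lies in $\overline B$; there are $O(1)$ such quadrics.

Choose three lines through each ordinary $3$-rich point. For $O(n^{4/3})$ of these points, two of the
chosen lines are adjacent in $\Gamma$. At any other point, each pair of the chosen lines lies on a
special quadric. The three quadrics are distinct, since a smooth quadric has only two lines through a
point. So all three lines belong to $B$.

Suppose that the quadric of some pair $\ell,\ell'$ is not heavy. Given $\ell$, there are at most $\Delta$
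choices for this quadric, and then $O(1)$ choices for $\ell'\in B$. This accounts for $O(n)$ points.
Otherwise, each of the three lines lies on two heavy quadrics. There are only $O(1)$ such lines, and they
account for $O(1)$ points. Hence $|P_{\ge3}(L)|=O(n^{4/3})$, which completes the proof.
$\Box$

\end{document}
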